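\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\rmr}{\mathrm{r}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The widest band gap of a two-phase acoustic medium\\ and the role of multi-layered resonators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multi-layered high-contrast resonators have been proposed as a way to widen the band gaps of phononic crystals. This paper determines how wide a band gap can be when the geometry is arbitrary, periodic or not. Firstly, for every pair of fluids in $\RR^3$, we find the supremum of the ratio $\omega_+/\omega_-$ of the edges of a gap, up to an absolute constant. Secondly, as the density ratio $\delta$ tends to zero, we prove the sharp bound $\omega_+/\omega_-\le(1.20\ldots+o(1))\delta^{-1/2}$, uniformly in the bulk moduli. The constant is attained by dilute crystals of spherical bubbles with a low sound speed. Thirdly, for a fixed ratio of sound speeds, $N$ gaps with ratios of orders $\delta^{-\theta_1},\ldots,\delta^{-\theta_N}$ can coexist if and only if $\theta_1+\cdots+\theta_N\le1/2$, and $N$-layer nested resonators realize every such choice. Finally, for planar TM photonic media of permittivity contrast $B\to\infty$, the supremum of $(\omega_+/\omega_-)^2$ is $(2+o(1))\log B$, and nested rings are asymptotically optimal.
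\end{abstract}

\section{Introduction}

An inclusion whose material parameters differ strongly from those of its surroundings can resonate at wavelengths much larger than its size. The classical example is an air bubble in water \cite{Min}. A periodic array of such inclusions has a band gap, that is, an interval of frequencies at which no wave propagates. Gaps produced by high contrast have been established for thin-walled media \cite{FK}, for inclusions of fixed shape \cite{HL,LV} and for bubbly crystals \cite{AFLYZ}. One can also place finitely many gaps near prescribed intervals \cite{Kh}, and a single periodic medium can have infinitely many gaps \cite{AGQ}.

For wave filtering, the width of the gaps matters as much as their existence. This has motivated the study of multi-layered resonators, for which simulations show several gaps \cite{LPDV}. Deng, Kong, Liu and Zhu \cite{DKLZ} proved that the subwavelength resonances of $N$ concentric shells with density ratio $\delta\ll1$ are governed by an $N\times N$ tridiagonal capacitance matrix, and they proposed to apply this to phononic crystals. The question behind this line of work is how wide a gap two given materials can produce, and what nesting contributes. An answer requires upper bounds that hold for every geometry.

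Few such bounds are known. The maximization of gaps has mostly been studied numerically \cite{CD,SH,Men}. In one dimension, Osting \cite{Os} proved that the Bragg stack maximizes the relative width of the first gap. Kao and Osting \cite{KO} studied the analogous problem for Schr\"odinger operators. Rechtsman and Torquato \cite{RT} gave a method for computing upper bounds for two-component photonic crystals, applied it to one- and two-dimensional lattices, and proved it sharp at low contrast. At high contrast, the only general bound we know of comes from min--max comparison with a homogeneous medium. For comparable sound speeds it says that a gap $(\omega_-,\omega_+)$ satisfies $\omega_+/\omega_-\le C\delta^{-1}$, whereas bubbly crystals give $\delta^{-1/2}$. Inequalities of Payne--P\'olya--Weinberger type for inhomogeneous membranes \cite{PPW,AH} likewise lose the ratio of the extreme values of the coefficient.

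The main contribution of this paper is to remove this discrepancy. Let $\tau$ be the ratio of the sound speed of the host to that of the inclusions. We prove the following results, in which the upper bounds hold for all measurable arrangements of the two materials.
\begin{enumerate}
\item In $\RR^3$, the supremum of $\omega_+/\omega_-$ is comparable, with absolute constants, to
\[
\delta^{-1/2}\ \ \text{if }\tau\ge1,\qquad (\tau/\delta)^{1/2}\ \ \text{if }\delta^{1/2}\le\tau\le1,\qquad \delta^{-1/4}\ \ \text{if }\tau\le\delta^{1/2}.
\]
It never exceeds $6\delta^{-1/2}$ (Theorem \ref{thm:order}).
\item As $\delta\to0$, the constant $6$ improves to $p/\sqrt3=1.20\ldots$, where $p^2$ is the first nonzero Neumann eigenvalue of the unit ball. Spherical bubbles attain this constant as $\tau\to\infty$, so in that regime no nested or other design does better to leading order (Theorem \ref{thm:sharp}).
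\item For fixed $\tau$ and $N$, the \emph{product} of the ratios of any $N$ gaps is at most of order $\delta^{-1/2}$, up to logarithms. Resonators with $N$ nested layers can divide this total among $N$ gaps in any prescribed way (Theorem \ref{thm:many}).
\item For planar TM waves with permittivity contrast $B$, the supremum of $(\omega_+/\omega_-)^2$ is $(2+o(1))\log B$. It is attained asymptotically by nested rings that imitate Maxwell's fish-eye lens (Theorem \ref{thm:plane}).
\end{enumerate}

The key step is Proposition \ref{prop:cell}: every medium with a wide gap contains a set that behaves like a single Minnaert resonator. The principle that a gap in the spectrum of a Markov generator signals almost invariant sets is familiar from metastability \cite{Da} and spectral clustering \cite{LOT}. Here we need asymptotically sharp constants, with no dependence on the number of bands below the gap. We obtain them from near-extremals of a Nash inequality adapted to the medium (see \cite{CL} for the homogeneous case). The resonator is then estimated with the test functions of Weinberger \cite{We} and Hersch \cite{He} and with a coarea argument as in \cite{Mo}. The bound for several gaps combines the Combes--Thomas estimate \cite{CT} with the subharmonicity of decay rates, an idea known from one-dimensional spectral theory \cite{CS}.

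Section \ref{sec2} sets up the problem. Section \ref{sec3} extracts a resonator from a wide gap. Section \ref{sec4} treats the widest gap in $\RR^3$, Section \ref{sec5} treats several gaps, and Section \ref{sec6} treats the plane. Section \ref{sec7} lists what remains open.

\section{Band gaps in two-phase acoustic media}\label{sec2}

\subsection{Problem setting}

Let $d\in\{2,3\}$ and let $D\subset\RR^d$ be measurable. The density and the bulk modulus equal $\rho_\rmr,\kappa_\rmr$ in $D$ and $\rho,\kappa$ outside $D$. The sound speeds are $v_\rmr=\sqrt{\kappa_\rmr/\rho_\rmr}$ and $v=\sqrt{\kappa/\rho}$. We label the materials so that $\rho_\rmr\le\rho$, choose units so that $v=1$, and put
\[
\delta=\frac{\rho_\rmr}{\rho}\le1,\qquad \tau=\frac{v}{v_\rmr},\qquad A=\frac1\delta,\qquad B=\frac{\kappa}{\kappa_\rmr}=\frac{\tau^2}{\delta},\qquad B_*=\max\{B,1\}.
\]
The transmission problem for the pressure studied in \cite{DKLZ} is then
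\begin{equation}\label{eq:main}
-\nabla\cdot(a\nabla u)=\omega^2bu,\qquad (a,b)=\begin{cases}(A,B)&\text{in }D,\\ (1,1)&\text{in }\RR^d\setminus D.\end{cases}
\end{equation}
We write $\dd m=b\dd x$, denote by $\|\cdot\|$ the norm of $L^2(m)$, and set $\E(u)=\int a|\nabla u|^2\dd x$. Let $H$ be the self-adjoint operator in $L^2(m)$ associated with the form $\E$ on $H^1(\RR^d)$. The semigroup $e^{-tH}$ preserves positivity and is contractive in $L^1(m)$. The Lebesgue measure of a set $E$ is $|E|$, and its indicator is $\chi_E$. Unless stated otherwise, $c$ and $C$ are positive absolute constants.

\begin{defn}
A \emph{gap} is an interval $(\omega_-,\omega_+)$ with $0<\omega_-<\omega_+<\infty$ and $\sigma(H)\cap(\omega_-^2,\omega_+^2)=\emptyset$. Its \emph{ratio} is $\omega_+/\omega_-$. We denote by $W_d(\delta,\tau)$ the supremum of the ratios over all measurable $D\subset\RR^d$ and all gaps, with the convention $\sup\emptyset=1$.
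\end{defn}

Dilating $D$ does not change the ratios. When estimating one gap we may therefore assume that
\begin{equation}\label{eq:gap}
\sigma(H)\cap(1/K,1)=\emptyset,\qquad K=(\omega_+/\omega_-)^2.
\end{equation}

\subsection{Auxiliary results}

Suppose that $D$ is periodic with a cubic cell $Y$, and put $\E_Y(u)=\int_Ya|\nabla u|^2\dd x$. Let $\Lambda_j^{\rm D}$ and $\Lambda_j^{\rm N}$ be the min--max values of $\E_Y(u)/\int_Yu^2\dd m$ on $H_0^1(Y)$ and $H^1(Y)$, respectively. The $j$-th Bloch band lies in $[\Lambda_j^{\rm N},\Lambda_j^{\rm D}]$. Hence
\begin{equation}\label{eq:bracket}
\sigma(H)\cap(\Lambda_j^{\rm D},\Lambda_{j+1}^{\rm N})=\emptyset .
\end{equation}

For $E\subset\RR^3$ let $r(E)=(3|E|/4\pi)^{1/3}$. Symmetric decreasing rearrangement \cite{PS} gives, for $0\le f\in H^1(\RR^3)$ and $t>0$,
\begin{equation}\label{eq:rearr}
\int_E\frac{\dd x}{|x-x_0|^2}\le4\pi r(E),\qquad \int|\nabla f|^2\dd x\ge4\pi t^2\,r(\{f\ge t\}).
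\end{equation}
For $0\le f\in H^1(\RR^2)$ and $0<s<t$ with $|\{f\ge t\}|>0$, it gives
\begin{equation}\label{eq:cap2}
\int|\nabla f|^2\dd x\ge\frac{4\pi(t-s)^2}{\log\big(|\{f>s\}|/|\{f\ge t\}|\big)}.
\end{equation}
We also need a version of Weinberger's centering lemma \cite{We} for measures with unbounded support.

\begin{lem}\label{lem:center}
Let $\nu\ne0$ be a finite, absolutely continuous, positive measure on $\RR^3$, and let $G:(0,\infty)\to(0,1]$ be continuous and nondecreasing. There is $x_0\in\RR^3$ such that the functions
\[
\varphi_i(x)=G(|x-x_0|)\frac{(x-x_0)_i}{|x-x_0|},\qquad i=1,2,3,
\]
satisfy $\int\varphi_i\dd\nu=0$.
\end{lem}
\begin{proof}[\bf Proof]
Put $\Gamma(s)=\int_0^sG$ and $\Psi(y)=\int[\Gamma(|x-y|)-\Gamma(|x|)]\dd\nu(x)$. The integrand is bounded by $|y|$. By dominated convergence, $\Psi$ is $C^1$ and $\Psi(y)/|y|\to G(\infty)\nu(\RR^3)>0$ as $|y|\to\infty$. So $\Psi$ has a minimum point $x_0$, and $\nabla\Psi(x_0)=0$ is the assertion.
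\end{proof}

\section{The structure of wide gaps based on Nash's inequality}\label{sec3}

In this section $a$ and $b$ may be any measurable functions that are bounded above and below by positive constants.

\subsection{Near-extremal functions}

\begin{lem}\label{lem:nash}
For all $\mu,\eta>0$ there is a nonzero $f\in\Dom(H)\cap L^1$, $f\ge0$, such that
\begin{equation}\label{eq:n1}
\|Hf\|^2\le\mu\E(f)+\eta\|f\|^2,
\end{equation}
and such that every real $g\in H^1(\RR^d)$ with $|g|\le f$ and $\int g\dd m=0$ satisfies
\begin{equation}\label{eq:n2}
\mu\|g\|^2\le\E(g)+\eta\|f\|^2.
\end{equation}
If \eqref{eq:gap} holds, then moreover
\begin{equation}\label{eq:n3}
(1+K^{-1}-\mu)\,\E(f)\le(K^{-1}+\eta)\|f\|^2.
\end{equation}
\end{lem}
\begin{proof}[\bf Proof]
Define
\[
\Phi(u)=\mu\|u\|^2-\E(u),\qquad \mathcal K=\Big\{u\in H^1(\RR^d):u\ge0,\ \int u\dd m\le1\Big\},\qquad \Lambda=\sup_{\mathcal K}\Phi .
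\]
Nash's inequality gives $\|u\|_{L^2}^2\le s\|\nabla u\|_{L^2}^2+C_s\|u\|_{L^1}^2$ for every $s>0$, so $\Lambda<\infty$. A sufficiently dilated bump function shows that $\Lambda>0$. Put $\eta'=\frac\Lambda2\min\{1,\eta/\mu\}$ and take $u\in\mathcal K$ with $\Phi(u)>\Lambda-\eta'$. The semigroup preserves $\mathcal K$. After applying it for a short time, we may assume that $u\in\Dom(H)$.

For $u_t=e^{-tH}u$ we have
\[
\frac{\mathrm d}{\mathrm dt}\Phi(u_t)=2\big(\|Hu_t\|^2-\mu\E(u_t)\big),
\]
which is continuous for $t\ge0$. Since $\Phi(u_t)\le\Lambda$, there is a first time $t\ge0$ at which this derivative is at most $2\eta'$. Let $f=u_t$ at that time. Then $\Phi(f)>\Lambda-\eta'$, so $\mu\|f\|^2\ge\Lambda/2$ and $\eta'\le\eta\|f\|^2$. This proves \eqref{eq:n1}.

For $g$ as in the statement, both $f+g$ and $f-g$ belong to $\mathcal K$. Thus $2\Phi(f)+2\Phi(g)=\Phi(f+g)+\Phi(f-g)\le2\Lambda$. It follows that $\Phi(g)\le\eta'$, which gives \eqref{eq:n2}.

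Under \eqref{eq:gap} the polynomial $(\lambda-K^{-1})(\lambda-1)$ is nonnegative on $\sigma(H)$. Hence $(1+K^{-1})\E(f)\le\|Hf\|^2+K^{-1}\|f\|^2$, and \eqref{eq:n3} follows from \eqref{eq:n1}.
\end{proof}

A first consequence is an explicit bound in which the bulk modulus does not appear.

\begin{prop}\label{prop:explicit}
Let $d=3$ and $1\le a\le A$. The ratio $R$ of any gap satisfies $(R-R^{-1})^2\le32A$. In particular, $R\le6\sqrt A$.
\end{prop}
\begin{proof}[\bf Proof]
Assume \eqref{eq:gap}, so that $K=R^2$, and take $f$ from Lemma \ref{lem:nash} with $\mu=(1+K^{-1})/2$. Apply Lemma \ref{lem:center} with $\dd\nu=f\dd m$ and $G=1$. Then $\sum\varphi_i^2=1$, $\sum\varphi_i\nabla\varphi_i=0$ and $\sum|\nabla\varphi_i|^2=2|x-x_0|^{-2}$. By Hardy's inequality $\int f^2|x-x_0|^{-2}\le4\int|\nabla f|^2$, the functions $f\varphi_i$ belong to $H^1$ and
\[
\sum_i\E(f\varphi_i)=\E(f)+\int\frac{2af^2}{|x-x_0|^2}\dd x\le(1+8A)\E(f).
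\]
Summing \eqref{eq:n2} over $g=f\varphi_i$ gives $(\mu-3\eta)\|f\|^2\le(1+8A)\E(f)$. On the other hand, \eqref{eq:n3} reads $\mu\E(f)\le(K^{-1}+\eta)\|f\|^2$. Combining the two and letting $\eta\to0$, we get $(K+1)^2\le4(1+8A)K$, that is, $(K-1)^2/K\le32A$.
\end{proof}

\subsection{A wide gap forces a resonator}

The next proposition produces a set $S$ with two properties. It is so weakly coupled to its exterior that its monopole frequency is, to leading order, at most the lower edge of the gap. Its internal oscillations have frequencies essentially no smaller than the upper edge.

\begin{prop}\label{prop:cell}
For $0<\varepsilon\le1/12$ there are $K_\varepsilon$ and $C_\varepsilon$, depending only on $\varepsilon$, with the following property. If \eqref{eq:gap} holds with $K\ge K_\varepsilon$, then there is $f\in H^1(\RR^d)$, $0\le f\le1$, such that $S=\{f>1/2\}$ has mass $M=m(S)\in(0,\infty)$ and
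\begin{equation}\label{eq:c1}
\E(f)\le(1+\varepsilon)\frac MK,\qquad \|f-\chi_S\|^2\le C_\varepsilon\frac MK.
\end{equation}
Moreover, every real $\varphi\in H^1_{\rm loc}(\RR^d)$ with $|\varphi|\le1$ and $\int_S\varphi\dd m=0$ satisfies
\begin{equation}\label{eq:c2}
\int_S\varphi^2\dd m\le\int_Sa|\nabla\varphi|^2\dd x+\varepsilon M.
\end{equation}
\end{prop}
\begin{proof}[\bf Proof]
In this proof, $o(\cdot)$ refers to $K\to\infty$, at a rate that depends only on $\varepsilon$. Let $f_0$ be given by Lemma \ref{lem:nash} with $\mu=\varepsilon/4$ and $\eta=\mu/K$. By \eqref{eq:n3},
\[
\E(f_0)\le(1+3\mu)\|f_0\|^2/K.
\]
The function $s\mapsto\int[(2f_0-s)_+-f_0]\dd m$ is continuous, positive at $s=0$ and negative for large $s$. After multiplying $f_0$ by a positive constant, we may assume that it vanishes at $s=1$. Put $S=\{f_0>1/2\}$ and $g=(2f_0-1)_+-f_0$. Then $g=f_0-1$ on $S$ and $g=-f_0$ elsewhere. So $|g|=|f_0-\chi_S|\le f_0$ and $\E(g)\le\E(f_0)$, and \eqref{eq:n2} yields
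\[
\mu\|f_0-\chi_S\|^2\le(1+4\mu)\|f_0\|^2/K.
\]
In particular $\|f_0\|^2=(1+o(1))M$. Thus $f=\min\{f_0,1\}$ satisfies \eqref{eq:c1} for large $K$.

To prove \eqref{eq:c2}, write $I(\psi)=\int_Sa|\nabla\psi|^2\dd x$ and put $h=(2f-1)_+$. We have $0\le h\le\min\{\chi_S,f_0\}$, and $\|h-\chi_S\|^2+\E(h)=o(M)$ by \eqref{eq:c1}. Hence, for all $\psi\in H^1_{\rm loc}$ with $|\psi|\le1$ and $I(\psi)<\infty$, the product $h\psi$ is in $H^1$ and
\begin{equation}\label{eq:cut}
\|h\psi-\chi_S\psi\|=o(\sqrt M),\qquad \E(h\psi)^{1/2}\le I(\psi)^{1/2}+o(\sqrt M).
\end{equation}

Let $P$ be the spectral projection of $H$ onto $[0,1/K]$, and let $w=P(\chi_S\varphi)$. We claim that $\|w\|^2=o(M)$. The function $w$ is real, and $\E(w)\le M/K$. Let $\widetilde w$ be its truncation at the levels $\pm1/2$, so that $|w-\widetilde w|\le w^2/2$. Put
\[
\psi=\widetilde w-\frac{\int h\widetilde w\dd m}{\int h\dd m}.
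\]
Then $|\psi|\le1$, $I(\psi)\le M/K$, and $h\psi$ is admissible in \eqref{eq:n2}. With \eqref{eq:cut}, this gives $\int_S\psi^2\dd m=o(M)$. Since $\varphi$ has mean zero on $S$,
\[
\|w\|^2=\int_S\varphi w\dd m=\int_S\varphi\psi\dd m+\int_S\varphi(w-\widetilde w)\dd m\le o(M)+\tfrac12\|w\|^2,
\]
and the claim follows.

We may assume $I(\varphi)\le M$, as \eqref{eq:c2} is trivial otherwise. By the claim and \eqref{eq:cut}, $\|P(h\varphi)\|^2=o(M)$. Since $H\ge1$ on the range of $1-P$,
\[
\int_S\varphi^2\dd m\le\|h\varphi\|^2+o(M)\le\|P(h\varphi)\|^2+\E(h\varphi)+o(M)\le I(\varphi)+o(M).\qedhere
\]
\end{proof}

\section{The widest band gap in three dimensions}\label{sec4}

From now on $a$ and $b$ are given by \eqref{eq:main}. Let $j_1$ be the spherical Bessel function of order one, and let $p=2.08\ldots$ be the first positive zero of $j_1'$. Then $p^2$ is the first nonzero Neumann eigenvalue of the unit ball in $\RR^3$.

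\subsection{Crystals of balls and of perforated cubes}

The two constructions below are quantitative variants of the bubbly crystals of \cite{AFLYZ} and the thin-walled media of \cite{FK}.

\begin{lem}\label{lem:balls}
Let $Y=(-L,L)^3$ with $L\ge2$, and let $D\cap Y$ be the unit ball. There is $C_L$, depending only on $L$, such that
\[
\frac{\Lambda_2^{\rm N}}{\Lambda_1^{\rm D}}\ge\frac{p^2A}{3}\cdot\frac{1-1/L}{1+C_Lp^2/\tau^2}.
\]
\end{lem}
\begin{proof}[\bf Proof]
The capacitary potential of the unit ball relative to $\{|x|<L\}$ gives $\Lambda_1^{\rm D}\le3/(B(1-1/L))$. If $u\in H^1(Y)$ has mean zero on the unit ball, Poincar\'e's inequalities on the ball and on $Y$ give
\[
\int_Yu^2\dd m\le\Big(\frac{B}{Ap^2}+C_L\Big)\E_Y(u).
\]
This holds on a subspace of codimension one, so the factor on the right bounds $1/\Lambda_2^{\rm N}$. Finally, $B/A=\tau^2$.
\end{proof}

\begin{lem}\label{lem:cubes}
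Let $d\in\{2,3\}$ and $B\le A$. There is a periodic polyhedral set $D$ for which $\Lambda_2^{\rm N}/\Lambda_1^{\rm D}\ge c\sqrt{AB_*}$.
\end{lem}
\begin{proof}[\bf Proof]
Define $t$ by $1/t=\lceil\sqrt{A/B_*}\,\rceil+2$. Then $t\le1/3$, and $t$ is comparable to $\sqrt{B_*/A}$. Divide $Y=(0,1)^d$ into small cubes of side $t$, and put $Y'=(t,1-t)^d$. Let $D\cap Y$ be obtained from $Y'$ by removing from each small cube the concentric cube of side $t/2$. Both materials fill a fixed fraction of $Y'$, so $m(Y')\ge cB_*$. The test function $\min\{1,\dist(x,\partial Y)/t\}$ is constant on $Y'$ and gives $\Lambda_1^{\rm D}\le C/(tB_*)$.

Let $u\in H^1(Y)$. Extend $u|_{D\cap Y}$ into each hole by a rescaled copy of a fixed linear extension operator that preserves constants. Then reflect across the faces of $Y'$. This gives $\widetilde u\in H^1(Y)$, depending linearly on $u$, with $\widetilde u=u$ on $D\cap Y$ and
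\[
\int_Y|\nabla\widetilde u|^2\dd x\le C\int_{D\cap Y}|\nabla u|^2\dd x\le\frac CA\E_Y(u).
\]
Impose the single condition $\int_Y\widetilde u\dd x=0$. Then $\int_Y\widetilde u^2\dd x\le C\E_Y(u)/A$. Each small cube lies in a grid cube of side $2t$ inside $Y$ that contains a perforated cube, on which $u-\widetilde u=0$. Poincar\'e's inequality on these larger cubes gives $\int_Y(u-\widetilde u)^2\dd x\le Ct^2\E_Y(u)$. Therefore
\[
\int_Yu^2\dd m\le B\int_Y\widetilde u^2\dd x+\int_Yu^2\dd x\le C\frac{B_*}{A}\E_Y(u).
\]
Hence $\Lambda_2^{\rm N}\ge cA/B_*$ and $\Lambda_2^{\rm N}/\Lambda_1^{\rm D}\ge ctA\ge c\sqrt{AB_*}$.
\end{proof}

\subsection{The optimal order for every pair of materials}

Set
\[
F(\delta,\tau)=\min\big\{A,\sqrt{AB_*}\big\}^{1/2}=\begin{cases}\delta^{-1/2},&\tau\ge1,\\ (\tau/\delta)^{1/2},&\delta^{1/2}\le\tau\le1,\\ \delta^{-1/4},&\tau\le\delta^{1/2}.\end{cases}
\]

\begin{thm}\label{thm:order}
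There are absolute constants $c,C>0$ such that, for all $0<\delta\le1$ and $\tau>0$,
\[
cF(\delta,\tau)\le W_3(\delta,\tau)\le CF(\delta,\tau),\qquad W_3(\delta,\tau)\le6\delta^{-1/2}.
\]
The lower bound remains true if only periodic media are allowed.
\end{thm}
\begin{proof}[\bf Proof]
The lower bound follows from \eqref{eq:bracket}, using Lemma \ref{lem:balls} with $L=2$ if $\tau\ge1$ and Lemma \ref{lem:cubes} if $\tau\le1$. By Proposition \ref{prop:explicit}, it remains to show that \eqref{eq:gap} implies $K\le C\sqrt{AB_*}$. We may assume $K\ge K_{1/12}$, and take $f,S,M$ from Proposition \ref{prop:cell} with $\varepsilon=1/12$.

\emph{Step 1: the volume of $S$.} Apply Lemma \ref{lem:center} with $\nu=m|_S$ and $G=1$. Summing \eqref{eq:c2} over the three functions $\varphi_i$ and using \eqref{eq:rearr}, we get
\begin{equation}\label{eq:vol}
\tfrac34M\le\int_S\frac{2a\dd x}{|x-x_0|^2}\le8\pi\min\big\{Ar(S),\ Ar(S\cap D)+r(S)\big\}.
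\end{equation}

\emph{Step 2: the cross sections of $S$.} Let $\Sigma>0$ be the essential supremum over $s$ of the area of $S\cap\{x_1=s\}$. For $\ell>0$, let $\varphi$ be the truncation of $(x_1-s)/\ell$ at $\pm1$. By continuity we can choose $s$ so that $\int_S\varphi\dd m=0$. Then \eqref{eq:c2} gives $M-2\ell B_*\Sigma\le2A\Sigma/\ell+M/12$. With $\ell=\sqrt{A/B_*}$, this implies
\begin{equation}\label{eq:section}
M\le5\Sigma\sqrt{AB_*}.
\end{equation}

\emph{Step 3: the transition layer.} Put $V(t)=|\{f\ge t\}|$ and $Z=\{1/4<f<1/2\}$. For almost every $t\in(1/4,1/2)$, the set $\{f>t\}$ contains $S$ and has finite volume $V(t)$ and finite perimeter. This perimeter is at least $V(t)^{2/3}$ by the isoperimetric inequality. It is also at least $2\Sigma$, because the area of the sections of $\{f>t\}$ is an integrable function of $x_1$ whose total variation is at most the perimeter. By the coarea formula,
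\begin{equation}\label{eq:coarea}
\frac14\le\int_Z\frac{|\nabla f|\dd x}{\max\{2\Sigma,V(f)^{2/3}\}}\le\frac1{2\Sigma}\int_{Z\setminus D}|\nabla f|\dd x+\int_{Z\cap D}\frac{|\nabla f|}{V(f)^{2/3}}\dd x.
\end{equation}
We have $|Z\setminus D|\le m(Z)\le16\|f-\chi_S\|^2$. By the Cauchy--Schwarz inequality, \eqref{eq:c1} and \eqref{eq:section}, the first term on the right is at most $CM/(K\Sigma)\le C\sqrt{AB_*}/K$.

For the second term, note that $V(f)\ge|S|$ on $Z$. Also $|\{x\in Z:V(f(x))\le s\}|\le s$, since this set lies in the nested union of the sets $\{f\ge t\}$ with $V(t)\le s$. Therefore
\[
\int_ZV(f)^{-4/3}\dd x\le\frac43\int_{|S|}^\infty s^{-4/3}\dd s=4|S|^{-1/3}.
\]
Moreover $\int_D|\nabla f|^2\dd x\le\E(f)/A$. So the second term is at most $C(M/(KAr(S)))^{1/2}$, which is at most $CK^{-1/2}$ by \eqref{eq:vol}. We conclude that
\[
\frac14\le\frac{C\sqrt{AB_*}}{K}+\frac{C}{\sqrt K}.
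\]
Since $AB_*\ge1$, this gives $K\le C\sqrt{AB_*}$.
\end{proof}

\subsection{Asymptotic optimality of spherical bubbles}

\begin{thm}\label{thm:sharp}
We have
\[
\lim_{\delta\to0}\ \sup_{\tau>0}\ \delta^{1/2}W_3(\delta,\tau)=\lim_{\delta\to0,\ \tau\to\infty}\delta^{1/2}W_3(\delta,\tau)=\frac p{\sqrt3}.
\]
Both limits are attained along cubic crystals of identical balls.
\end{thm}
\begin{proof}[\bf Proof]
The lower bounds follow from Lemma \ref{lem:balls}, on letting first $\tau\to\infty$ and then $L\to\infty$.

For the upper bound, fix a small $\varepsilon>0$ and suppose that \eqref{eq:gap} holds. Since $p^2>3$, we may assume $K\ge A$. Below, $o(\cdot)$ refers to $A\to\infty$ with $\varepsilon$ fixed, uniformly in $B$, $D$ and $K$. Theorem \ref{thm:order} gives $A\le C\sqrt{AB_*}$, so $B\ge cA$ for large $A$. Take $f,S,M$ from Proposition \ref{prop:cell}, and put $r=r(S\cap D)$. The estimate \eqref{eq:vol} holds for every $\varepsilon\le1/12$.

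We first show that almost all the mass of $S$ lies in $D$. By \eqref{eq:rearr} with $t=1/2$ and \eqref{eq:c1}, $r(S)\le M/K\le M/A$. Then \eqref{eq:vol} gives $M\le16\pi Ar$ for large $A$. Hence $r>0$ and $r(S)\le16\pi r$. It follows that $m(S\setminus D)\le|S|\le C|S\cap D|\le CM/B$, and so
\begin{equation}\label{eq:massD}
B|S\cap D|=(1-o(1))M.
\end{equation}

Next let
\[
G(s)=\frac{j_1(p\min\{s/r,1\})}{j_1(p)},\qquad Q(s)=G'(s)^2+\frac{2G(s)^2}{s^2}\le\frac C{s^2}.
\]
As shown by Weinberger \cite{We}, $G$ is nondecreasing, $Q$ is nonincreasing, and
\[
\int_{|x|<r}Q(|x|)\dd x=\frac{p^2}{r^2}\int_{|x|<r}G(|x|)^2\dd x.
\]
The mean $\gamma$ of $G^2$ over $\{|x|<r\}$ is an absolute positive constant. Apply Lemma \ref{lem:center} with $\nu=m|_S$ and this $G$. Then $\sum\varphi_i^2=G^2$ and $\sum|\nabla\varphi_i|^2=Q$, where both functions are evaluated at $|x-x_0|$. By their monotonicity, \eqref{eq:c2} and \eqref{eq:rearr},
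\[
\begin{aligned}
\gamma B|S\cap D|\le\int_SG^2\dd m&\le A\int_{S\cap D}Q\dd x+\int_SQ\dd x+3\varepsilon M\\
&\le\gamma\frac{4\pi}3p^2Ar+Cr(S)+3\varepsilon M.
\end{aligned}
\]
Since $r(S)=o(M)$, \eqref{eq:massD} shows that, for large $A$,
\begin{equation}\label{eq:szego}
(1-C\varepsilon)M\le\frac{4\pi}3p^2Ar.
\end{equation}

Finally, \eqref{eq:c1} gives $B|S\cap D\cap\{f<1-\varepsilon\}|\le\varepsilon^{-2}\|f-\chi_S\|^2=o(M)$. By \eqref{eq:massD}, $r(\{f\ge1-\varepsilon\})\ge(1-o(1))r$. Hence \eqref{eq:rearr} and \eqref{eq:c1} yield
\[
4\pi(1-\varepsilon)^2(1-o(1))\,r\le(1+\varepsilon)M/K.
\]
With \eqref{eq:szego}, this gives $K\le(1+C\varepsilon)p^2A/3$ for large $A$. Let $\varepsilon\to0$.
\end{proof}

\begin{rem}
The number $p/\sqrt{3\delta}$ is the ratio of the first nonzero Neumann frequency $pv_\rmr/r$ of a bubble of radius $r$ to its Minnaert frequency $\sqrt{3\delta}\,v_\rmr/r$.
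\end{rem}

\section{Multiple band gaps and multi-layered concentric balls}\label{sec5}

In this section $d=3$. The results above would allow each of $N$ gaps to have a ratio of order $\delta^{-1/2}$. We show that the gaps must instead share this amount.

\subsection{Decay rates of the resolvent}

Let $v_*=\max\{1,1/\tau\}$, so that $a\le v_*^2b$. For $\omega$ in $\Omega=\{\omega\in\mathbb C:\omega^2\notin\sigma(H)\}$ and $L\in\mathbb N$, put
\[
u_\omega=(H-\omega^2)^{-1}\chi_{\{|x|<1\}},\qquad J_L(\omega)=\int_{L<|x|<L+1}u_\omega\dd x.
\]
The functions $J_L$ are holomorphic in $\Omega$, and $J_L=O(L)$ locally uniformly. Let $U$ be the upper semicontinuous regularization of $\limsup_{L\to\infty}L^{-1}\log|J_L|$. Then $U\le0$, and $U$ is subharmonic in $\Omega$ by the Brelot--Cartan theorem \cite[Section 3.4]{Ra}, where the value $-\infty$ is allowed.

\begin{lem}\label{lem:rates}
We have $U(\omega)\le-|\im\omega|/v_*$ in $\Omega$, and $U(\ii y)\ge-y\sqrt{B_*}$ for $y>0$.
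\end{lem}
\begin{proof}[\bf Proof]
In this proof, constants may depend on everything except $L$.

Let $0<s<|\im\omega|$, $\psi=s\min\{|x|,L\}/v_*$ and $w=e^\psi u_\omega$. Testing the equation for $u_\omega$ with $e^{2\psi}u_\omega$ gives
\[
\int a(\nabla w-w\nabla\psi)\cdot(\nabla\overline w+\overline w\nabla\psi)\dd x-\omega^2\|w\|^2=\int_{|x|<1}e^\psi\overline w\dd m.
\]
The first integral equals $(X_1^2-X_2^2+2\ii X_3)\|w\|^2$, where the $X_i$ are real,
\[
X_1=\frac{\E(w)^{1/2}}{\|w\|},\qquad X_2=\frac{(\int a|w\nabla\psi|^2\dd x)^{1/2}}{\|w\|}\le s,\qquad |X_3|\le X_1X_2.
\]
The number $X_1^2-X_2^2+2\ii X_3$ lies on the segment joining $(X_1\pm\ii X_2)^2$. It therefore lies in the closed convex set $\{z^2:|\im z|\le s\}$, which does not contain $\omega^2$. Thus $\|w\|\le C$ and $|J_L(\omega)|\le CLe^{-sL/v_*}$. Letting $s\to|\im\omega|$ proves the first bound, since regularization preserves a continuous majorant.

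Now let $u=u_{\ii y}$. This function is nonnegative and nonzero. It is continuous and strictly positive by the De Giorgi--Nash--Moser theory and the weak Harnack inequality \cite[Chapter 8]{GT}. Put $q=\log u$. Let $\zeta=\min\{1,1/|x|\}$ for $|x|\le L+1$, and let $\zeta$ decrease linearly in $|x|$ to zero at $|x|=L+2$ and vanish beyond. Then $\E(\zeta)\le C$ and $\|\zeta\|^2\le4\pi B_*L+C$. Test the equation with $\zeta^2/u$ and drop the nonnegative source term. This gives
\[
X^2:=\int a\zeta^2|\nabla q|^2\dd x\le y^2\|\zeta\|^2+2\int a\zeta\nabla\zeta\cdot\nabla q\dd x\le4\pi y^2B_*L+C+CX.
\]
Since $a\ge1$, the mean $\bar q(r)$ of $q$ over $\{|x|=r\}$ satisfies
\[
\int_1^{L+1}\bar q'(r)^2\dd r\le\frac{X^2}{4\pi}\le y^2B_*L+o(L).
\]
Hence $\bar q(r)\ge-y\sqrt{B_*}L-o(L)$ for $L<r<L+1$. By Jensen's inequality, $J_L(\ii y)\ge\exp(-y\sqrt{B_*}L-o(L))$.
\end{proof}

Each wide gap improves the first bound of Lemma \ref{lem:rates} at all lower frequencies.

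\begin{lem}\label{lem:step}
Let $(\omega_-,\omega_+)$ be a gap of ratio $R=e^T$ with $T\ge2$, and let $s>0$. If $U\le-s|\im\omega|$ in $\Omega\cap\{|\omega|<\omega_+\}$, then
\[
U\le-\frac{R}{8T}\,s|\im\omega|\qquad\text{in }\Omega\cap\{|\omega|<e\omega_-\}.
\]
\end{lem}
\begin{proof}[\bf Proof]
The annulus $\omega_-<|\omega|<\omega_+$ lies in $\Omega$. Write $\omega=\omega_-e^{t+\ii\theta}$ and consider the harmonic function
\[
h=\frac{\omega_+}2\Big(\frac tT-\frac{\sinh2t}{\sinh2T}\cos2\theta\Big).
\]
It vanishes on the inner circle and equals $\omega_+\sin^2\theta\le|\im\omega|$ on the outer one. By the maximum principle, $U\le-sh$ in the annulus. For $T\ge2$ we have $\sinh2T\ge\frac T2\sinh4$. So on the circle $t=1$,
\[
h\ge\frac{\omega_+}{2T}\Big(1-\frac1{\cosh2}\Big)\ge\frac{e\omega_+}{8T}\ge\frac R{8T}|\im\omega|.
\]
Since $U\le0$, the assertion follows from the maximum principle in the upper and lower halves of the disc $\{|\omega|<e\omega_-\}$.
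\end{proof}

\subsection{The attainable ratios}

\begin{thm}\label{thm:many}
{\rm(i)} Let $\tau\ge\delta^{1/2}$. For every measurable $D\subset\RR^3$, the ratios $R_1,\ldots,R_N$ of any pairwise disjoint gaps satisfy
\begin{equation}\label{eq:budget}
\prod_{j=1}^N\frac{R_j}{8(1+\log R_j)}\le\max\{1,\tau\}\,\delta^{-1/2}.
\end{equation}

{\rm(ii)} For all $N$ and $\tau$ there is $c_{N,\tau}>0$ with the following property. Let $R_1,\ldots,R_N\ge1$ and $R_1\cdots R_N\le c_{N,\tau}\delta^{-1/2}$. Then there is a cubic crystal with $N$ concentric spherical shells in each cell which has, for each $j\le N$, a gap of ratio at least $R_j$ between its $j$-th and $(j+1)$-th bands.
\end{thm}
\begin{proof}[\bf Proof]
(i) A gap with $\log R_j<2$ contributes a factor at most $e^2/24<1$ and may be discarded. Start from the first bound in Lemma \ref{lem:rates}, and apply Lemma \ref{lem:step} to the remaining gaps, from the highest to the lowest. For small $y>0$ we obtain
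\[
-y\sqrt{B_*}\le U(\ii y)\le-\frac y{v_*}\prod_j\frac{R_j}{8\log R_j}.
\]
Since $v_*\sqrt{B_*}=\max\{1,\tau\}\delta^{-1/2}$, this proves \eqref{eq:budget}.

(ii) Here constants depend only on $N$ and $\tau$. Given numbers $1=t_0\ge t_1\ge\cdots\ge t_N\ge\delta$, define
\[
r_1^+=2N,\qquad r_i^-=r_i^+-1\quad(i\le N),\qquad r_{i+1}^+=r_i^--t_i\quad(i<N).
\]
All these radii lie in $[1,2N]$. Let $Y=(-2N-1,2N+1)^3$, and let $D\cap Y$ be the union of the shells $D_i=\{r_i^-<|x|<r_i^+\}$. We claim that
\begin{equation}\label{eq:nested}
\Lambda_j^{\rm D}\le C_1\delta/t_{j-1},\qquad \Lambda_{j+1}^{\rm N}\ge c_1\delta/t_j,\qquad j=1,\ldots,N.
\end{equation}

For the first bound, consider continuous radial functions with constant values $\xi_1,\ldots,\xi_{j-1}$ on $D_1,\ldots,D_{j-1}$ and $\xi_j$ on $\{|x|<r_j^+\}$. Let them vanish for $|x|\ge2N+1$ and be affine in $|x|$ across the remaining layers, whose thicknesses are $t_0,\ldots,t_{j-1}$. On this $j$-dimensional space, $\E_Y(u)\le C|\xi|^2/t_{j-1}$ and $\int_Yu^2\dd m\ge c|\xi|^2/\delta$.

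For the second bound, let $\bar u_i$ be the mean of $u\in H^1(Y)$ over $D_i$, and impose the $j$ conditions $\bar u_1=\cdots=\bar u_j=0$. The Poincar\'e and trace inequalities hold uniformly on the shells, and $\int_{D_i}|\nabla u|^2\dd x\le\delta\E_Y(u)$. So $u-\bar u_i$ has squared $L^2$ norm at most $C\delta\E_Y(u)$ on $D_i$ and on $\partial D_i$. Integrating radially across the layer between $D_i$ and $D_{i+1}$, we get
\[
|\bar u_{i+1}-\bar u_i|^2\le C(\delta+t_i)\E_Y(u)\le Ct_j\E_Y(u),\qquad j\le i<N.
\]
Thus $\int_{D\cap Y}u^2\dd x\le Ct_j\E_Y(u)$. Also $\int_Yu^2\dd x\le C\E_Y(u)$, because $\bar u_1=0$. Therefore $\int_Yu^2\dd m\le C(t_j/\delta)\E_Y(u)$, and \eqref{eq:nested} follows.

Put $C_2=1+C_1/c_1$, $c_{N,\tau}=C_2^{-N/2}$ and $t_j=t_{j-1}/(C_2R_j^2)$. The hypothesis gives $t_N\ge\delta$, and \eqref{eq:nested} gives $\Lambda_{j+1}^{\rm N}/\Lambda_j^{\rm D}>R_j^2$. Now apply \eqref{eq:bracket}.
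\end{proof}

\begin{cor}
Fix $\tau>0$ and $\theta_1,\ldots,\theta_N>0$. Media with $N$ disjoint gaps of ratios at least $c\delta^{-\theta_1},\ldots,c\delta^{-\theta_N}$ exist, for some $c>0$ and all small $\delta$, if and only if $\theta_1+\cdots+\theta_N\le1/2$. In that case they can be chosen to be crystals of $N$-layer nested resonators.
\end{cor}
\begin{proof}[\bf Proof]
For necessity, pass to subintervals of ratios exactly $c\delta^{-\theta_j}$ and let $\delta\to0$ in \eqref{eq:budget}. For sufficiency, apply part (ii) with $R_j=c_{N,\tau}^{1/N}\delta^{-\theta_j}$.
\end{proof}

\section{The widest band gap in the plane and multi-layered concentric rings}\label{sec6}

For $d=2$, equation \eqref{eq:main} also describes nonmagnetic photonic media. The case $A=1$ is TM polarization with permittivity contrast $B$. The case $B=1$ is TE polarization with permittivity contrast $A$.

\begin{thm}\label{thm:plane}
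{\rm(i)} For $A=1$ and $B\to\infty$,
\[
W_2(1,\sqrt B)^2=(2+o(1))\log B.
\]
The constant $2$ is attained along square crystals with finitely many concentric rings in each cell.

{\rm(ii)} For $B=1$ and all $A=1/\delta\ge1$, we have $cA^{1/4}\le W_2(\delta,\sqrt\delta)\le CA^{1/4}$.
\end{thm}
\begin{proof}[\bf Proof]
(i) \emph{Upper bound.} Fix a small $\varepsilon>0$, let \eqref{eq:gap} hold with $K$ large in terms of $\varepsilon$, and apply Proposition \ref{prop:cell}. By Hersch's lemma \cite{He}, any finite measure without atoms on the sphere $\mathbb S^2$ is carried by some conformal automorphism to a measure with barycenter zero. Composing with the inverse stereographic projection, we obtain $(\varphi_1,\varphi_2,\varphi_3):\RR^2\to\mathbb S^2$ with $\int_S\varphi_i\dd m=0$ and $\sum\int|\nabla\varphi_i|^2\dd x=8\pi$. Hence \eqref{eq:c2} gives
\[
(1-3\varepsilon)M\le8\pi.
\]
Since $1\le b\le B$ and $K$ is large, \eqref{eq:c1} implies $|\{f>\varepsilon\}|\le2M$ and $|\{f\ge1-\varepsilon\}|\ge M/(2B)$. So \eqref{eq:cap2} gives
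\[
\frac{4\pi(1-2\varepsilon)^2}{\log(4B)}\le\E(f)\le(1+\varepsilon)\frac MK.
\]
Thus $K\le(2+C\varepsilon)\log(4B)$.

\emph{Lower bound.} Fix $r_0\ge1$ and $\varepsilon>0$, and let $\beta=(1+|x|^2)^{-2}\chi_{\{|x|<r_0\}}$. The metric $4(1+|x|^2)^{-2}|\mathrm dx|^2$ is that of the unit sphere, whose first nonzero eigenvalue is $2$. Since a point has zero capacity, it follows that
\begin{equation}\label{eq:sphere}
\int\beta u^2\dd x\le\frac18\int_{\RR^2}|\nabla u|^2\dd x\qquad\text{for }u\in H^1_{\rm loc}(\RR^2)\text{ with }\int\beta u\dd x=0.
\end{equation}
Divide $\{|x|<r_0\}$ into $n$ concentric annuli of equal width. Inside each annulus place a concentric ring whose area is the integral of $\beta$ over that annulus. This is possible because $\beta<1$ almost everywhere. The union $D^{(n)}$ of the rings has area $\pi r_0^2/(1+r_0^2)$, and $\chi_{D^{(n)}}\to\beta$ weakly-$*$ in $L^\infty$.

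We claim that, for some $n>r_0$,
\begin{equation}\label{eq:rings}
\int_{D^{(n)}}u^2\dd x\le\Big(\frac18+\varepsilon\Big)\int_{|x|<n}|\nabla u|^2\dd x\qquad\text{whenever }\int\beta u\dd x=0.
\end{equation}
Otherwise there are counterexamples $u_n$ with $\int_{|x|<n}|\nabla u_n|^2\dd x=1$. By Poincar\'e's inequality and Rellich's theorem, a subsequence converges in $L^2_{\rm loc}$ to some $u$ with $\int\beta u\dd x=0$ and $\int|\nabla u|^2\dd x\le1$. Then $\int\beta u^2\dd x=\lim\int_{D^{(n)}}u_n^2\dd x\ge1/8+\varepsilon$, contrary to \eqref{eq:sphere}.

Fix such an $n$. For large $B$, let $L=\sqrt B/(\log B)^2$, $Y=(-L,L)^2$ and $D\cap Y=D^{(n)}$. Let $u\in H^1(Y)$ with $\int\beta u\dd x=0$. The means of $u$ over two concentric squares in $Y$, whose sides have ratio at most $2$, differ by at most $C\E_Y(u)^{1/2}$. Summing over $O(\log L)$ scales and using Poincar\'e's inequality on $Y$, we get
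\[
\int_Yu^2\dd x\le C_{r_0}L^2(\log L)^2\E_Y(u)=o(B)\E_Y(u).
\]
With \eqref{eq:rings}, this shows that $1/\Lambda_2^{\rm N}\le(1/8+\varepsilon+o(1))B$. The capacitary potential of $\{|x|<r_0\}$ relative to $\{|x|<L\}$ gives $\Lambda_1^{\rm D}\le2\pi/(B|D^{(n)}|\log(L/r_0))$. Hence
\[
\frac{\Lambda_2^{\rm N}}{\Lambda_1^{\rm D}}\ge\Big(\frac{2r_0^2}{(1+r_0^2)(1+8\varepsilon)}-o(1)\Big)\log B.
\]
Use \eqref{eq:bracket}, and then let $r_0\to\infty$ and $\varepsilon\to0$.

(ii) The lower bound follows from Lemma \ref{lem:cubes}. For the upper bound, we follow the proof of Theorem \ref{thm:order}. The estimate \eqref{eq:section} and the lower bound $2\Sigma$ for the perimeter hold unchanged in the plane. Since $b=1$ and $a\ge1$, the coarea formula and \eqref{eq:c1} give $\Sigma/2\le\int_Z|\nabla f|\dd x\le CM/K$. With \eqref{eq:section}, this yields $K\le C\sqrt A$.
\end{proof}

\begin{rem}
The weight $(1+|x|^2)^{-2}$ is the permittivity profile of Maxwell's fish-eye lens. If the same construction is carried out with solid discs, the constant $1/8$ in \eqref{eq:sphere} becomes $j_{0,1}^{-2}$, where $j_{0,1}$ is the first zero of the Bessel function of order zero. One then obtains $j_{0,1}^2/4\approx1.45$ in place of $2$.
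\end{rem}

\section{Concluding remarks}\label{sec7}

We have determined the order of the widest acoustic band gap in $\RR^3$ for every pair of fluids, together with sharp constants in two high-contrast limits. The results also identify what nesting contributes. In three dimensions, at a fixed ratio of sound speeds, it cannot improve the order of the widest gap, but it can distribute the available bandwidth freely among several gaps. For planar TM waves, nested rings attain the optimal constant.

Three questions are not settled here. Theorem \ref{thm:sharp} bounds $\limsup_{\delta\to0}\delta^{1/2}W_3(\delta,\tau)$ for each fixed $\tau$ but does not give its value. We have not determined the optimal logarithmic factors in \eqref{eq:budget}. Finally, Lemma \ref{lem:nash} uses the positivity of the heat semigroup, so the three-dimensional Maxwell and Lam\'e systems need a different argument.

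\end{document}
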